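\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Extended Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title[Divisors of a Quadratic Polynomial along Thin Sequences]
{Counting Divisors of a Quadratic Polynomial along Thin Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-h$ be a fixed non-square. We prove power-saving bounds for
$\sum_{n} d(n^2+h)e(F(n))$ when $F$ is a real polynomial of any degree lying
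off the major arcs, and when $F$ is a multiple of $\log n$ or of $n^\gamma$
($2\gamma\notin\mathbb{Z}$) of any polynomial size. It follows that Hooley's
asymptotic formula holds along the sequence $\lfloor n^\tau\rfloor^2+h$, which
grows faster than every quadratic polynomial, for all $\tau>1$ sufficiently
close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $h$ such that $-h$ is not a square. Hooley~\cite{Hooley} proved
that
\begin{equation}\label{eq:hooley}
  S(X):=\sum_{n\le X} d(n^2+h)=c_hX\log X+c_h'X+O_h\big(X^{\frac89}\log^3X\big),
\end{equation}
and for $h>0$ Bykovskii~\cite{Bykovskii} lowered the exponent to $\frac23$ by
spectral theory. Spectral methods also treat Hecke eigenvalues along
quadratic polynomials~\cite{Blomer,TT}, and Kuan, Lowry-Duda and
Walker~\cite{KLW} use them for the two-variable sums $\sum d(m^2+n^2+h)$.

Degree two is a boundary for this problem. The hyperbola method requires
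moduli as large as the square root of the values, and in~\eqref{eq:hooley}
this is exactly the number of terms. For irreducible polynomials of higher
degree only the order of magnitude is known~\cite{Erdos}. To pass
from~\eqref{eq:hooley} to a subsequence which is thinner by a power of $X$, one
needs to save a power of $X$ in the twisted sums
\begin{equation}\label{eq:twisted}
  \sum_{n} d(n^2+h)\,e(F(n)),\qquad e(x)=e^{2\pi i x}.
\end{equation}
The methods above lose a fixed power of the frequency of the twist. They apply
when $F$ varies slowly, but give nothing for $F(n)=\sqrt2\,n^2$, or for
$F(n)=t\log n$ with $t\ge X$.

We show that the sums~\eqref{eq:twisted} satisfy the estimates of Weyl and of
van der Corput, with smaller exponents. The first theorem concerns polynomial
phases. Let $\|x\|$ denote the distance from $x$ to $\mathbb{Z}$.

\begin{theorem}\label{thm:poly}
  Fix $k\ge1$ and $\epsilon>0$. There is $\delta=\delta(k,\epsilon)>0$ such that
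  the following holds once $X$ is large in terms of $h$, $k$ and $\epsilon$. For
  every real polynomial $P(n)=\alpha_kn^k+\dots+\alpha_1n$, either
  \[
    \Big|\sum_{n\le X}d(n^2+h)\,e(P(n))\Big|\le X^{1-\delta},
  \]
  or there is an integer $1\le q\le X^\epsilon$ such that
  $\|q\alpha_j\|\le X^{\epsilon-j}$ for $1\le j\le k$.
\end{theorem}

The second theorem concerns smooth phases. Put $f_\gamma(u)=u^\gamma$ for real
$\gamma\ne0$, and $f_0(u)=\log u$.

\begin{theorem}\label{thm:smooth}
  For each integer $A\ge2$ there is $\delta=\delta(A)>0$ with the following
  property. If $2\gamma$ is not a positive integer and
  $X^{1/A}\le|T|\le X^A$, then for every interval $I\subset(X,2X]$ we have
  \[
    \sum_{n\in I}d(n^2+h)\,e\big(Tf_\gamma(n/X)\big)\ll_{h,\gamma,A}X^{1-\delta}.
  \]
\end{theorem}

The main application extends~\eqref{eq:hooley} to a sequence of degree
$2\tau>2$.

\begin{corollary}\label{cor:PS}
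  There is an absolute constant $\tau_0>1$ such that for each
  $\tau\in(1,\tau_0)$ and some $\delta=\delta(\tau)>0$,
  \[
    \sum_{n\le X}d\big(\lfloor n^\tau\rfloor^2+h\big)
    =\tau c_hX\log X+\big(c_h'-(\tau-1)c_h\big)X+O_{h,\tau}(X^{1-\delta}).
  \]
\end{corollary}

Theorem~\ref{thm:poly} does the same for thin sets cut out by a polynomial.

\begin{corollary}\label{cor:bohr}
  Let $P$ be a real polynomial, one of whose non-constant coefficients is
  irrational and not a Liouville number. There is $\delta=\delta(P)>0$ such
  that, uniformly for arcs $I\subset\mathbb{R}/\mathbb{Z}$,
  \[
    \sum_{\substack{n\le X\\ P(n)\bmod 1\,\in I}}d(n^2+h)
    =|I|\,S(X)+O_{h,P}(X^{1-\delta}).
  \]
\end{corollary}

Finally, consider $Z(s)=\sum_{n\ge1}d(n^2+h)n^{-s}$, a one-variable relative of
the Dirichlet series whose growth is studied in~\cite{KLW}. It continues
meromorphically to $\Re s>\frac89$ by~\eqref{eq:hooley}. Let $\mu(\sigma)$ be
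the infimum of those $\mu\ge0$ for which $Z(\sigma+it)\ll|t|^\mu$ as
$|t|\to\infty$. The convexity principle can give no more than
$\mu(\sigma)\ll1-\sigma$.

\begin{corollary}\label{cor:growth}
  We have $\mu(\sigma)=o(1-\sigma)$ as $\sigma\to1^-$.
\end{corollary}

To prove these results we regard a factorization $n^2+h=ac$ as a binary
quadratic form and cut its continued fraction in two. This makes $n$ a bilinear
function of a smaller form $Q$ and a matrix $g$. If~\eqref{eq:twisted} is large,
then many phases, one for each $g$, have a large average over $Q$. Our main tool
shows that there are very few essentially different phases with this property.
It follows a family of phases through a nested sequence of cells. Two phases
which agree on one cell differ by a slowly varying function on the next larger
cell, and there Hooley's equidistribution theorem and Bessel's inequality apply.

Cutting a product of matrices to obtain a multilinear sum is a device of
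Bourgain and Kontorovich~\cite{BK} and of Bourgain and Dyatlov~\cite{BD}. The
closest relatives of Theorem~\ref{thm:poly} are the theorems of Bourgain,
Furman, Lindenstrauss and Mozes~\cite{BFLM} and of He and de Saxc\'e~\cite{HdS}
on random walks on tori, which reach a Diophantine conclusion of the same shape.
The papers~\cite{BD,BFLM,HdS} rest on sum-product estimates. We need none,
because our orbit is equidistributed at coarse scales. The passage from cell to
cell is in the spirit of the classical iteration for Vinogradov's mean value
theorem, and the use of H\"older's inequality in \S\ref{sec:smooth} follows
Vinogradov's bilinear method.

\begin{remarks}\
\begin{enumerate}
  \item We do not improve the exponent $\frac23$ for the untwisted sum $S(X)$.
  The numbers $\delta$ and $\tau_0-1$ above are effective but very small.

  \item A bound $o(X\log X)$ for~\eqref{eq:twisted} is much easier, since the
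  divisors below $X^{1-\epsilon}$ lead to long arithmetic progressions and the
  rest may be discarded. Such a bound is useless for thin sequences. The
  difficulty lies in the divisors of size about $X$.

  \item The kernel which arises in the proof of Theorem~\ref{thm:smooth} is
  $(1+x\xi)^{2\gamma}$. We exclude positive integers $2\gamma$ because this
  kernel then has finite rank.

  \item We use the fact that $d(n^2+h)$ counts lattice points. The method does
  not apply to the Hecke eigenvalues of a general cusp form.
\end{enumerate}
\end{remarks}

\section*{Outline of Paper}

Section~\ref{sec:forms} writes~\eqref{eq:twisted} as a bilinear sum and records
the equidistribution of the forms. Section~\ref{sec:cells} contains the lemma on
nested cells. We apply it to cells defined by continued fractions in
section~\ref{sec:poly}, which proves Theorem~\ref{thm:poly}, and to squares in
section~\ref{sec:smooth}, which proves Theorem~\ref{thm:smooth}. The corollaries
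are deduced in section~\ref{sec:thin}.

Implied constants may depend on $h$ throughout, and $X$ is always large. We
write $\E_B$ for the average over a finite set $B$, and put $d(m)=d(|m|)$.

\section{Expressing \texorpdfstring{$d(n^2+h)$}{d(n2+h)} through Continued Fractions}
\label{sec:forms}

If $n>|h|$, then $n\nmid n^2+h$ and $(n-1)^2<n^2+h<(n+1)^2$. In a factorization
of $n^2+h$ into two positive integers, one factor is therefore less than $n$ and
the other is greater. Define
\[
  \cF=\{(a,b,c)\in\mathbb{Z}^3:\ ac=b^2+h,\ b>|h|,\ 0<a<b<c\}.
\]
For $n>|h|$, exactly $\frac12d(n^2+h)$ triples $Q=(a,b,c)\in\cF$ have $b=n$.

\subsection{Equidistribution}

Up to finitely many exceptions, $\cF$ is the set of pairs consisting of a
modulus $c$ and a root $0\le b<c$ of $b^2+h\equiv0\bmod c$. There is a constant
$\varrho=\varrho_h>0$ such that for all $\ell\in\mathbb{Z}$ and $Y\ge1$,
\begin{equation}\label{eq:weyl}
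  \sum_{c\le Y}\ \sum_{\substack{b\bmod c\\ c\mid b^2+h}}e\Big(\frac{\ell b}{c}\Big)
  =\delta_{[\ell=0]}\,\varrho Y+O\big((1+|\ell|)Y^{\frac45}\big).
\end{equation}
For $\ell\ne0$ this is a weak form of~\cite[Theorem~1]{Hooley}. For $\ell=0$ it
follows from the hyperbola method, since the generating series is
$\zeta(s)L(s,\chi)$, with $\chi$ a non-principal quadratic character, times a
series converging absolutely for $\Re s>\frac12$. In particular, $O(Y)$ triples
in $\cF$ have $c\le Y$.

\begin{lemma}\label{lem:equi}
  For $Y\ge2$ put $z(Q)=(c/Y,b/c)$. If $\mathcal{K}\subset[0,3]\times[0,1]$ is
  convex and $\Phi:\mathcal{K}\to\mathbb{R}$ is $\Lambda$-Lipschitz, then
  \[
    \sum_{Q\in\cF,\ z(Q)\in\mathcal{K}}e\big(\Phi(z(Q))\big)
    =\varrho Y\int_{\mathcal{K}}e(\Phi(z))\,dz+O\big((1+\Lambda)Y^{\frac{29}{30}}\big).
  \]
\end{lemma}

\begin{proof}
By~\eqref{eq:weyl} and the Erd\H{o}s--Tur\'an inequality with
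$|\ell|\le Y^{1/10}$, a rectangle of area $\omega$ with sides parallel to the
axes contains $\varrho\omega Y+O(Y^{9/10})$ of the points $z(Q)$. Cover
$\mathcal{K}$ by $O(Y^{1/15})$ squares of side $\asymp Y^{-1/30}$. On each of
them $\Phi$ varies by $O(\Lambda Y^{-1/30})$, and only $O(Y^{1/30})$ of them meet
the boundary of $\mathcal{K}$. Summing over the squares gives the result.
\end{proof}

The integral is estimated by van der Corput's lemma in the
form~\cite[Proposition~2.1]{SW}. If $\Phi$ is a real polynomial of degree at most
$k$ in two variables whose largest non-constant coefficient has modulus
$\Lambda$, and $\mathcal{K}\subset[0,1]^2$ is convex, then
\begin{equation}\label{eq:vdc}
  \int_{\mathcal{K}}e(\Phi(z))\,dz\ll_k\Lambda^{-1/k}.
\end{equation}

\subsection{Words}

Identify $Q$ with $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ and
write $Q\circ g=g^{\mathsf T}Qg$. For $m\ge1$ let
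$g_m=\left(\begin{smallmatrix}0&1\\1&m\end{smallmatrix}\right)$. If $Q\in\cF$,
then
\[
  Q\circ g_m=(c,\ b+mc,\ a+2mb+m^2c)\in\cF.
\]
Conversely, given $Q\in\cF$, write $b=b'+ma$ with $0\le b'<a$. If $b'>|h|$, then
$Q=Q'\circ g_m$ with $Q'=((b'^2+h)/a,\,b',\,a)\in\cF$, and this is the only such
representation of $Q$. If $b'\le|h|$ there is none, and we call $Q$
\emph{terminal}. In that case $a$ divides the bounded non-zero integer $b'^2+h$,
so $a\ll1$. Hence $O(Y^{1/2})$ terminal triples have $c\le Y$.

A \emph{word} is a sequence of positive integers $m_1,\dots,m_t$ with $t\ge1$,
which we identify with the matrix
\[
  g=g_{m_t}\cdots g_{m_1}=\begin{pmatrix}v_1&w_1\\v_2&w_2\end{pmatrix}.
\]
Its determinant is $\pm1$, and we have the continued fractions
\begin{equation}\label{eq:cf}
\begin{gathered}
  w_2/v_2=[m_1;m_2,\dots,m_t],\\
  \xi:=v_1/v_2=[0;m_t,\dots,m_2],\qquad
  \tilde\xi:=w_1/w_2=[0;m_t,\dots,m_1].
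\end{gathered}
\end{equation}
Thus $\xi,\tilde\xi\in[0,1]$, and $w_2$ is the largest entry of $g$. Put
$N(g)=v_2w_2$, so that $|\xi-\tilde\xi|=1/N(g)$. For two words $g$ and $g'$,
multiplying the matrices shows that
\begin{equation}\label{eq:mult}
  w_2(g')^2N(g)\le N(g'g)\le4w_2(g')^2N(g).
\end{equation}

Let $n_g(Q)$ be the middle coefficient of $Q\circ g$. With $x=b/c$ we have
\begin{equation}\label{eq:ng}
\begin{split}
  n_g(Q)&=N(g)\big(a\xi\tilde\xi+b(\xi+\tilde\xi)+c\big)\\
  &=cN(g)\big((1+x\xi)(1+x\tilde\xi)+h\xi\tilde\xi/c^2\big).
\end{split}
\end{equation}
In particular $cN(g)\le n_g(Q)\le4cN(g)$ for $Q\in\cF$.

A rational number has at most two continued fractions. By~\eqref{eq:cf}, at most
two words share a given bottom row, or a given second column, or given values of
$m_1$ and $\xi$. Hence at most $2d(N)$ words have $N(g)=N$, and $O(D\log D)$
words have $N(g)\le D$.

\begin{lemma}\label{lem:spacing}
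  Let $D\ge X^{1/2}$ and $\lambda\ge X^{-1/4}$. The number of words with
  $N(g)\le2D$ and $m_1\le X^{1/4}$ for which $\xi$ lies in a given interval of
  length $\lambda$ is $O(\lambda D\log X)$.
\end{lemma}

\begin{proof}
We have $v_2^2\le2D/m_1$. For fixed $m_1$ the possible fractions $\xi$ are
therefore $m_1/(2D)$ apart, so at most $1+2\lambda D/m_1\ll\lambda D/m_1$ of them
lie in the interval. Now sum over $m_1$.
\end{proof}

\subsection{The bilinear decomposition}

\begin{proposition}\label{prop:decomp}
  For $1\le M\le X$ there is a set $\cG$ of words, each with $m_1\le M$ and
  $X^{1/2}\le N(g)\le\max(M,X^{3/4})$, with the following properties. The triples
  $Q\circ g$ with $Q\in\cF$ and $g\in\cG$ are distinct. If $|W|\le1$ and $W$ is
  supported in $[1,2X]$, then
  \[
    \sum_nd(n^2+h)W(n)=2\Sigma_{\mathrm{lin}}+2\Sigma_{\mathrm{bil}}
    +O\big(M+X^{\frac78}\log X\big),
  \]
  where
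  \[
    \Sigma_{\mathrm{lin}}=\sum_{a\ge1}\sum_{\substack{0\le b<a\\a\mid b^2+h}}
    \sum_{m>M}W(b+ma),\qquad
    \Sigma_{\mathrm{bil}}=\sum_{g\in\cG}\sum_{Q\in\cF}W(n_g(Q)).
  \]
\end{proposition}

\begin{proof}
The left side is $2\sum_{(a,b,c)\in\cF}W(b)+O(1)$. The triples with
$\lfloor b/a\rfloor>M$ give $\Sigma_{\mathrm{lin}}+O(1)$, and $O(M)$ of the others
are terminal. From each remaining triple remove factors $g_{m_1},g_{m_2},\dots$
one at a time, writing it as $Q\circ g$, and stop as soon as $N(g)\ge X^{1/2}$.
The number of triples with $b\le2X$ for which we reach a terminal $Q$ before
this happens is
\[
  \ll\sum_{N(g)<X^{1/2}}(X/N(g))^{\frac12}\ll X^{\frac34}\log X.
\]
The stopping rule depends only on $g$. So the other triples correspond
bijectively to the pairs $(Q,g)$ with $Q\in\cF$ arbitrary and $g$ a stopping word
with $m_1\le M$.

A stopping word of length one has $N(g)=m_1\le M$. We discard the longer
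stopping words with $N(g)>X^{3/4}$, and let $\cG$ consist of the rest. A
discarded word is $g_mg^-$ with $N(g^-)<X^{1/2}$, and
$m^2\ge X^{3/4}/(4N(g^-))$ by~\eqref{eq:mult}. These words contribute
\[
  \ll\sum_{g^-}\sum_m\frac{X}{m^2N(g^-)}
  \ll X^{\frac58}\sum_{g^-}N(g^-)^{-\frac12}\ll X^{\frac78}\log X.\qedhere
\]
\end{proof}

\section{Large Values on Nested Cells}\label{sec:cells}

Let $V$ be an additive group of real functions, which we call phases. A
\emph{cell} is a non-empty finite subset $B$ of their domain, together with a
function $\|\cdot\|_B:V\to[0,\infty)$ which is even, subadditive and zero at $0$.
A \emph{$B$-ball} is a set $\{\phi:\|\phi-\phi_0\|_B\le R\}$, where the radius
$R>0$ is fixed. Families of phases are counted with multiplicity.

\begin{proposition}\label{prop:chain}
  Let $\Omega$ be a finite family of phases. Suppose we are given a finite tree
  of cells, with root $B_0$ and depth at most $J$, such that:
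  \begin{enumerate}
    \item[(a)] if $B$ is not a leaf, then its children are disjoint subsets of
    $B$ which cover all but $\theta|B|$ of its points;
    \item[(b)] if $B'$ is a child of $B$, and $\phi\in V$ satisfies
    $\|\phi\|_{B'}\le2R$ and $\|\phi\|_B>R$, then $|\E_Be(\phi)|\le\theta$;
    \item[(c)] if $B$ is a leaf, then $\Omega$ is covered by $K$ $B$-balls.
  \end{enumerate}
  Suppose also that $|\E_{B_0}e(\phi)|\ge\eta$ for all $\phi\in\Omega$, where
  $0<\eta\le1$ and $2\theta\le16^{-J}\eta^2$. Then some $B_0$-ball contains
  $\gg_J\eta^{3J}|\Omega|/K$ members of $\Omega$.
\end{proposition}

\begin{proof}
We use induction on $J$. If $B_0$ is a leaf, the claim follows from (c).
Otherwise (a) gives, for every $\phi\in\Omega$,
\[
  \sum_{B'}\frac{|B'|}{|B_0|}\,|\E_{B'}e(\phi)|\ge\eta-\theta\ge\frac\eta2,
\]
where $B'$ runs over the children of $B_0$. Averaging over $\phi$, we find one
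child $B'$ such that $|\E_{B'}e(\phi)|\ge\eta/4$ for at least $\eta|\Omega|/4$
members of $\Omega$. The inductive hypothesis applies to these members and the
subtree at $B'$. It yields a subfamily $\Omega'$ which lies in a single
$B'$-ball and has $|\Omega'|\gg_J\eta^{3J-2}|\Omega|/K$.

Choose a maximal set $\phi_1,\dots,\phi_L\in\Omega'$ with
$\|\phi_i-\phi_j\|_{B_0}>R$ for $i\ne j$. By (b), we have
$|\E_{B_0}e(\phi_i-\phi_j)|\le\theta$ for $i\ne j$. For suitable complex numbers
$\omega_i$ of modulus one, the Cauchy--Schwarz inequality gives
\[
  L^2\eta^2\le\Big|\E_{B_0}\sum_i\omega_ie(\phi_i)\Big|^2\le L+\theta L^2.
\]
Hence $L\le2/\eta^2$. The $B_0$-balls centred at the $\phi_i$ cover $\Omega'$, so
one of them contains at least $\eta^2|\Omega'|/2$ members.
\end{proof}

\section{Polynomial Phases}\label{sec:poly}

In this section implied constants may depend on $k$ and on the small exponents
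chosen below, while exponents written $O(1)$ depend only on $k$. We use two
standard forms of Weyl's inequality~\cite[Proposition~4.3 and Lemma~4.5]{GT}.

\begin{lemma}\label{lem:GT}
  There is $C_k$ with the following property. Let
  $p(m)=\sum_{j\le k}\beta_jm^j$ be real, $0<\eta<\frac12$ and $L\ge\eta^{-C_k}$.
  \begin{enumerate}
    \item[(i)] If $|\sum_{m\le L}e(p(m))|\ge\eta L$, then there is
    $1\le q\le\eta^{-C_k}$ with $\|q\beta_j\|\le\eta^{-C_k}L^{-j}$ for
    $1\le j\le k$.
    \item[(ii)] If $p(m)\bmod1$ lies in an arc of length $\lambda\le\eta/2$ for
    at least $\eta L$ positive integers $m\le L$, then there is
    $1\le q\le\eta^{-C_k}$ with $\|q\beta_j\|\le\lambda\eta^{-C_k}L^{-j}$ for
    $1\le j\le k$.
  \end{enumerate}
\end{lemma}

\subsection{Phases and cells}

Let $V$ be the space of real polynomial functions of degree at most $k$ on the
surface $ac=b^2+h$. Using $b^2=ac-h$, we write each $\phi\in V$ uniquely as
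\[
  \phi=\sum\beta_{ijl}\,a^ib^jc^l,\qquad j\le1,\quad i+j+l\le k.
\]
There are $(k+1)^2$ terms, and a polynomial with integer coefficients has
integral $\beta_{ijl}$. For $Y\ge1$ define
\[
  \|\phi\|_Y=\max_{i+j+l\ge1}Y^{i+j+l}\|\beta_{ijl}\|.
\]
Put $\phi^g(Q)=\phi(Q\circ g)$. If $g\in\mathrm{GL}_2(\mathbb{Z})$ has entries
bounded by $H$, and $1\le Y'\le Y$, then
\begin{equation}\label{eq:transform}
  \|\phi\|_Y\ll H^{2k}(Y/Y')^k\,\|\phi^g\|_{Y'}.
\end{equation}
Indeed, substituting $Q\circ g^{-1}$ for $Q$ preserves constants and integer
polynomials. It turns a monomial of degree $e$ into a combination of monomials
of degree at most $e$ with coefficients $O(H^{2e})$.

For a word $g$ let $B(g)=\{Q\in\cF:n_g(Q)\le X\}$.

\begin{lemma}\label{lem:cell}
  Suppose that $Y=X/N(g)$ is large. Then
  $|B(g)|=\varrho\,\omega(g)Y+O(Y^{29/30})$, where $\omega(g)\in[\frac14,1]$ does
  not depend on $X$. If $\phi\in V$ and $\Lambda=\|\phi\|_Y\ge1$, then
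  \[
    \E_{B(g)}e(\phi)\ll\Lambda^{-\frac1{3k}}+\Lambda Y^{-\frac1{30}}.
  \]
\end{lemma}

\begin{proof}
Write $z(Q)=(u,x)$ and $U(x)=(1+x\xi)^{-1}(1+x\tilde\xi)^{-1}$.
By~\eqref{eq:ng}, the set $B(g)$ lies between the two sets defined by
$u\le(1\pm|h|/Y)U(x)$. Since $U$ is convex, each region of this kind is a
rectangle with a convex subset removed, and Lemma~\ref{lem:equi} applies to it.
This gives the first claim. It also shows that we may replace $B(g)$ by the set
where $u\le U(x)$ at the cost of $O(Y^{29/30})$ points.

For the second claim we may assume that $\beta_{000}=0$ and
$|\beta_{ijl}|=\|\beta_{ijl}\|$. As $c=Yu$, $b=Yux$ and $a=Yux^2+O(1)$, we have
\[
  \phi(Q)=\sum\beta_{ijl}Y^{i+j+l}\,u^{i+j+l}x^{2i+j}+O(\Lambda/Y).
\]
The monomials in $u$ and $x$ are distinct because $j\le1$. So the polynomial on
the right has degree at most $3k$ and largest coefficient of modulus $\Lambda$.
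Now apply Lemma~\ref{lem:equi} and~\eqref{eq:vdc}.
\end{proof}

\begin{proposition}\label{prop:few}
  Fix $\epsilon_1>0$, let $R=X^{\epsilon_1}$, and let $\delta>0$ be small in
  terms of $k$ and $\epsilon_1$. Let $g_*$ be a word with
  $Y=X/N(g_*)\ge R^{300k}$, and let $\Omega$ be a family of phases with
  $|\E_{B(g_*)}e(\phi)|\ge X^{-3\delta}$. Then $\Omega$ has a subfamily of size
  at least $R^{-1201k^4}|\Omega|$, any two of whose members satisfy
  $\|\phi-\phi'\|_Y\le2R$.
\end{proposition}

\begin{proof}
To $g'$, a word or the identity, attach the cell
\[
  B=B(g'g_*)\circ g'\subset B(g_*),\qquad Y_B=X/N(g'g_*),\qquad
  \|\phi\|_B=\|\phi^{g'}\|_{Y_B}.
\]
The root is attached to the identity. A cell is a leaf if $Y_B<R^{300k}$.
Otherwise its children are the cells attached to $g''g'$, where $g''$ runs over
the words whose second column satisfies $w_1<R\le w_2\le R^2$.
By~\eqref{eq:mult}, a child $B'$ has $R^2\le Y_B/Y_{B'}\le4R^4$. So the depth is
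at most $1/\epsilon_1$, and $|B|\asymp Y_B$ for every cell by
Lemma~\ref{lem:cell}. We check the hypotheses of Proposition~\ref{prop:chain}.

(a) Take a triple in $B(g'g_*)$ and remove factors from it until the word $g''$
so obtained has $w_2\ge R$. At that moment $w_1<R$, since $w_1$ is the previous
value of $w_2$. This shows that the children are disjoint and that they contain
every point, with two kinds of exception. Either we reach a terminal triple
first, or $w_2>R^2$. The number of exceptions is
\[
  \ll R^2Y_B^{\frac12}+\sum_{w_2>R^2}\frac{R\,Y_B}{w_2^2}\ll\frac{Y_B}R.
\]

(b) If $\|\phi\|_{B'}\le2R$, then $\|\phi\|_B\ll R^{8k+1}$
by~\eqref{eq:transform}. If also $\|\phi\|_B>R$, then Lemma~\ref{lem:cell} gives
$\E_Be(\phi)\ll R^{-1/(3k)}+R^{8k+1-10k}\ll R^{-1/(3k)}$.

(c) For a leaf $B$, cut $\mathbb{R}/\mathbb{Z}$ into $O(Y_B^k)$ arcs of length at
most $Y_B^{-k}$, and sort the phases by the arcs containing their coefficients.
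This covers all of $V$ by $K\ll R^{300k^2(k+1)^2}\le R^{1200k^4}$ $B$-balls.

Proposition~\ref{prop:chain} now applies with $\theta\ll R^{-1/(3k)}$ and
$\eta=X^{-3\delta}$, and gives the result when $\delta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

We may assume $\epsilon\le\frac12$. Put $\epsilon_2=\epsilon/(2k)$. Choose
$\epsilon_1$ small in terms of $k$ and $\epsilon_2$, and then $\delta$ small in
terms of $k$ and $\epsilon_1$. Suppose that the sum in the theorem has modulus
greater than $X^{1-\delta}$. Apply Proposition~\ref{prop:decomp} with
$M=X^{1-\epsilon_2}$ and with $W(n)=e(P(n))$ for $n\le X$, zero otherwise. One of
$\Sigma_{\mathrm{lin}}$ and $\Sigma_{\mathrm{bil}}$ then has modulus at least
$X^{1-\delta}/8$.

\subsubsection*{The linear sum}
Since $\sum_{a\le X}\sum_b1/a\ll\log X$ by~\eqref{eq:weyl}, there are
$0\le b<a\le X^{\epsilon_2}$ and $L\le X/a$ such that
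$|\sum_{m\le L}e(P(b+ma))|\ge X^{1-2\delta}/a$. Let $\beta_j$ be the coefficients
of $P(b+ma)$ as a polynomial in $m$. Lemma~\ref{lem:GT}(i) gives
$q\le X^{O(\delta)}$ with $\|q\beta_j\|\le X^{O(\delta)}(X/a)^{-j}$. Expanding
$P(n)=\sum_j\beta_j((n-b)/a)^j$, we get
$\|qa^k\alpha_j\|\ll X^{O(\delta)}a^kX^{-j}$ for $1\le j\le k$. As
$a^k\le X^{\epsilon/2}$, the second alternative of the theorem holds.

\subsubsection*{The bilinear sum}
Put $\phi_g(Q)=P(n_g(Q))$, which lies in $V$. There are $O(D\log X)$ words with
$D\le N(g)<2D$, and each has $|B(g)|\ll X/D$. So for some $D\in[X^{1/2},M]$, at
least $X^{-2\delta}D$ such words in $\cG$ satisfy
\[
  \Big|\sum_{Q\in B(g)}e(\phi_g(Q))\Big|\ge X^{1-2\delta}/D.
\]
Sort these words according to the intervals of length $X^{-3\delta}$ which
contain $N(g)/D$ and $\xi$. One class $\cW$ has $\gg X^{-8\delta}D$ members. Fix
$g_*\in\cW$ and put $Y=X/N(g_*)$, so that $Y\ge X^{\epsilon_2}$.

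For $g\in\cW$ we have $n_g(Q)=n_{g_*}(Q)(1+O(X^{-3\delta}))$ by~\eqref{eq:ng}. The
first part of Lemma~\ref{lem:cell}, applied with $X(1\pm O(X^{-3\delta}))$ in
place of $X$, shows that $B(g)$ and $B(g_*)$ differ in $O(X^{-3\delta}Y)$ points.
Hence $|\E_{B(g_*)}e(\phi_g)|\ge X^{-3\delta}$ for all $g\in\cW$.

Let $R=X^{\epsilon_1}$. Proposition~\ref{prop:few} gives a subset
$\cW'\subset\cW$ with $|\cW'|\ge R^{-O(1)}D$ and
\begin{equation}\label{eq:close}
  \|\phi_g-\phi_{g'}\|_Y\le2R\qquad(g,g'\in\cW').
\end{equation}
By the divisor bound, $N=N(g)$ takes at least $R^{-O(1)}D$ values on $\cW'$.

Let $\ell=v_1w_2+v_2w_1\le2N$ be the coefficient of $b$ in $n_g(Q)$. Setting
$a=0$ and $b^2=-h$, we find that the coefficient of $c^j$ in $\phi_g$ is
\[
  \alpha_jN^j+\sum_{i\ge1}\binom{j+2i}{j}(-h\ell^2)^iN^j\,\alpha_{j+2i},
\]
where $\alpha_l=0$ for $l>k$. We now argue downward from $j=k$. Suppose that we
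have $q\le R^{O(1)}$ with $\|q\alpha_l\|\le R^{O(1)}X^{-l}$ for all $l>j$. Then $q$
times the sum over $i$ is within $R^{O(1)}Y^{-j}$ of an integer.
By~\eqref{eq:close}, the numbers $q\alpha_jN(g)^j\bmod1$ with $g\in\cW'$ lie in an
arc of length $R^{O(1)}Y^{-j}$. Because $\epsilon_1$ is small in terms of
$\epsilon_2$, Lemma~\ref{lem:GT}(ii) applies with $L=2D$. It gives
$q'\le R^{O(1)}$ with
\[
  \|q'q\alpha_j\|\le R^{O(1)}(YD)^{-j}\le R^{O(1)}X^{-j}.
\]
Replace $q$ by $q'q$ and continue. After $k$ steps the second alternative of the
theorem holds, since $R^{O(1)}\le X^\epsilon$. \qed

\section{Smooth Phases}\label{sec:smooth}

We now prove Theorem~\ref{thm:smooth}. Write $f=f_\gamma$ and fix
\[
  C=A(1000A+1)^2,\qquad r=3A(C+2),\qquad\epsilon=\frac1{40Ar},\qquad
  k=\frac{A+1}\epsilon.
\]
Put $\kappa=1/\lceil X^\epsilon\rceil$ and
$R=\lfloor X^{1/(1000(k+1))}\rfloor$. Let $\delta>0$ be sufficiently small in
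terms of $A$. Implied constants may depend on $\gamma$ and $A$, but no exponent
depends on $\gamma$. We suppose that the sum in the theorem has modulus at least
$X^{1-\delta}$ and derive a contradiction for large $X$.

\subsection{Reduction to a square}

Apply Proposition~\ref{prop:decomp} with $M=X^{1/4}$. In
$\Sigma_{\mathrm{lin}}$ the variable $m$ runs over an interval of length at most
$L=X/a$, where $X^{1/4}/2\le L\le X$. For each $j\ge1$, the $j$-th derivative of
the phase with respect to $m$ has size $\asymp|T|L^{-j}$, and
$L^{1/A}\le|T|\ll L^{4A}$. By van der Corput's
estimate~\cite[Theorem~2.9]{GK}, the sum over $m$ is $O(L^{1-\delta_0})$ for some
$\delta_0=\delta_0(A)>0$. Thus $\Sigma_{\mathrm{lin}}\ll X^{1-\delta_0/4}\log X$,
and so $|\Sigma_{\mathrm{bil}}|\gg X^{1-\delta}$.

Split $\cG$ into ranges $D\le N(g)<2D$ with $X^{1/2}\le D\le X^{3/4}$. In each
range put $Y=X/D\ge X^{1/4}$ and $z(Q)=(u,x)=(c/Y,b/c)$. By~\eqref{eq:ng}, the
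phase $Tf(n_g(Q)/X)$ is the value at $z(Q)$ of
\begin{equation}\label{eq:phig}
  \phi_g(u,x)=Tf\bigg(\frac{uN(g)}D\Big((1+x\xi)(1+x\tilde\xi)
  +\frac{h\xi\tilde\xi}{u^2Y^2}\Big)\bigg).
\end{equation}
The condition $n_g(Q)\in I$ forces $\frac18<u\le2$. On
$[\frac19,3]\times[0,1]$, each partial derivative of $\phi_g$ of fixed order is
$O(|T|)$.

Tile the plane by half-open squares of side $\kappa$. We use the same letter for
a square and for the set of points $z(Q)$ in it. Suppose that, for a given $g$, a
square contains points with $n_g(Q)\in I$ and points with $n_g(Q)\notin I$. Then
on this square $n_g(Q)$ is within $O(\kappa X)$ of an endpoint of $I$. The
triples $Q\circ g$ are distinct, so by the divisor bound all such terms together
contribute $O(X^{1-\epsilon/2})$.

For each $D$ there are $O(Y)$ points in the squares that matter. We can
therefore find one $D$, one square $B_0$ and a set $\cW\subset\cG$ of words with
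$D\le N(g)<2D$ such that
\[
  \Big|\sum_{g\in\cW}\E_{B_0}e(\phi_g)\Big|\ge X^{-2\delta}D.
\]
In particular $X^{-2\delta}D\le|\cW|\ll D\log X$. By Lemma~\ref{lem:spacing},
every interval $\mathcal{I}$ of length $\lambda\ge X^{-1/4}$ satisfies
\begin{equation}\label{eq:frostman}
  \#\{g\in\cW:\xi(g)\in\mathcal{I}\}\ll\lambda X^{3\delta}|\cW|.
\end{equation}

For a tuple $\mathbf g=(g^{(1)},\dots,g^{(2r)})\in\cW^{2r}$, let
$\Phi_{\mathbf g}$ be the Taylor polynomial of degree $k$ of
$\sum_i(-1)^i\phi_{g^{(i)}}$ at a fixed corner $z_0=(u_0,x_0)$ of $B_0$. The error
on $B_0$ is $O(|T|\kappa^{k+1})=O(X^{-1})$. H\"older's inequality gives
\[
  \E_{\mathbf g\in\cW^{2r}}\big|\E_{B_0}e(\Phi_{\mathbf g})\big|
  \ge\E_{B_0}\big|\E_{g\in\cW}\,e(\phi_g)\big|^{2r}-O(X^{-1})
  \ge X^{-6r\delta}-O(X^{-1}).
\]
Write $\xi_i=\xi(g^{(i)})$, and call $\mathbf g$ \emph{separated} if the numbers
$0,\xi_1,\dots,\xi_{2r}$ are pairwise at least $\kappa$ apart.
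By~\eqref{eq:frostman}, the proportion of tuples which are not separated is
$O(\kappa X^{3\delta})$. Put $\eta=X^{-7r\delta}$, and let $\Omega$ be the family of
$\Phi_{\mathbf g}$ for which $\mathbf g$ is separated and
$|\E_{B_0}e(\Phi_{\mathbf g})|\ge\eta$. Then $|\Omega|\ge\eta|\cW|^{2r}$.

\subsection{Many phases lie in one ball}

Let $V$ be the space of real polynomials in $(u,x)$ of degree at most $k$. For a
square $B$, let $\|\phi\|_B$ be the difference between the maximum and the
minimum of $\phi$ on the closed real square. When $B$ is rescaled to $[0,1]^2$,
this is comparable to the largest modulus of a non-constant coefficient of
$\phi$.

Starting from $B_0$, divide each square of side $\sigma>X^{-1/1000}$ into $R^2$
equal squares. The squares of side at most $X^{-1/1000}$ are the leaves. The
depth is at most $J=2(k+1)$, and by Lemma~\ref{lem:equi} a square of side
$\sigma$ in this tree contains $\asymp\sigma^2Y$ points. Hypothesis (a) of
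Proposition~\ref{prop:chain} is clear.

For (b), let $B'$ be a child of $B$ with $\|\phi\|_{B'}\le2R$ and
$\|\phi\|_B>R$. As $\phi$ has degree at most $k$, we have
$\|\phi\|_B\ll R^{k+1}$, and $\phi$ is $O(R^{k+1}/\sigma)$-Lipschitz on $B$.
Lemma~\ref{lem:equi} and~\eqref{eq:vdc} give
\[
  \E_Be(\phi)\ll R^{-\frac1k}+R^{k+1}\sigma^{-3}Y^{-\frac1{30}}
  \ll R^{-\frac1k}+X^{\frac4{1000}-\frac1{120}}\ll R^{-\frac1k}.
\]

For (c), expand $\Phi_{\mathbf g}$ about a corner of a leaf. All coefficients are
$O(X^A)$, so the terms of degree above $1000A$ are $o(1)$ on the leaf. At most
$(1000A+1)^2$ other coefficients remain. Rounding them to integers covers
$\Omega$ by $K\ll X^C$ balls. It is essential here that $C$ does not involve $r$.

Proposition~\ref{prop:chain} now gives a $B_0$-ball which contains
$\Phi_{\mathbf g}$ for at least
\begin{equation}\label{eq:lower}
  X^{-C-1}|\cW|^{2r}
\end{equation}
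separated tuples $\mathbf g$.

\subsection{Few phases lie in one ball}

Let $\mathbf g$ and $\mathbf g^*$ be two of these tuples. Since
$\|\Phi_{\mathbf g}-\Phi_{\mathbf g^*}\|_{B_0}\le2R$ and $k\ge4r$, we have
\begin{equation}\label{eq:jets}
  \partial_x^j(\Phi_{\mathbf g}-\Phi_{\mathbf g^*})(z_0)\ll R\kappa^{-4r}
  \ll X^{\frac1{5A}}\qquad(1\le j\le4r).
\end{equation}
In~\eqref{eq:phig} we have $|\xi-\tilde\xi|\le X^{-1/2}$ and $Y^{-2}\le X^{-1/2}$.
Replacing $\tilde\xi$ by $\xi$ and dropping the term containing $h$, we compute
\[
  \partial_x^j\phi_g(z_0)=T\big(\nu_j\,\beta\,y^j+O(X^{-\frac12})\big),
\]
where
\[
  y=\frac{\xi}{1+x_0\xi},\qquad
  \beta=\Big(\frac{u_0N(g)(1+x_0\xi)^2}{D}\Big)^\gamma\asymp1.
\]
Here $\nu_j=2\gamma(2\gamma-1)\cdots(2\gamma-j+1)$ if $\gamma\ne0$, and
$\nu_j=2(-1)^{j-1}(j-1)!$ if $\gamma=0$. By our hypothesis on $\gamma$, no
$\nu_j$ vanishes. Let $\beta_i,y_i$ and $\beta_i^*,y_i^*$ be the values belonging
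to $\mathbf g$ and $\mathbf g^*$. As $|T|\ge X^{1/A}$, the bound~\eqref{eq:jets}
becomes
\[
  \sum_{i=1}^{2r}(-1)^i\big(\beta_iy_i^j-\beta_i^*(y_i^*)^j\big)
  \ll X^{-\frac1{2A}}\qquad(1\le j\le4r).
\]

We recover the $y_i$ from these power sums as in Prony's method. Fix $i$, and
take the linear combination of these bounds whose coefficients are those of the
polynomial
\[
  p(y)=y\prod_{l\ne i}(y-y_l)\prod_{l=1}^{2r}(y-y_l^*).
\]
It has degree $4r$, bounded coefficients and no constant term. We obtain
$p(y_i)\ll X^{-1/(2A)}$. The map $\xi\mapsto y$ is bi-Lipschitz on $[0,1]$ and
both tuples are separated. So every factor of $p(y_i)$ has modulus $\gg\kappa$,
except possibly the smallest of the factors $y_i-y_l^*$. Therefore
\[
  \min_l|\xi_i-\xi_l^*|\ll X^{-\frac1{2A}}\kappa^{-4r}\ll X^{-\frac2{5A}}.
\]

Once $\mathbf g^*$ is fixed, each $\xi_i$ is thus confined to $2r$ intervals of
length $X^{-1/(4A)}$. By~\eqref{eq:frostman}, the number of possible tuples
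$\mathbf g$ is
\[
  \ll\big(X^{-\frac1{4A}+3\delta}|\cW|\big)^{2r}
  \le X^{-\frac r{3A}}|\cW|^{2r}=X^{-C-2}|\cW|^{2r}.
\]
This contradicts~\eqref{eq:lower} for large $X$, and proves
Theorem~\ref{thm:smooth}. \qed

\section{Thin Sequences and Growth in Vertical Strips}\label{sec:thin}

Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. We use the Erd\H{o}s--Tur\'an inequality
in the following weighted form. If $w_m\ge0$, the $y_m$ are real and $H\ge1$,
then
\begin{equation}\label{eq:ET}
  \sum_mw_m\psi(y_m)\ll\frac1H\sum_mw_m
  +\sum_{\ell\le H}\frac1\ell\Big|\sum_mw_me(\ell y_m)\Big|.
\end{equation}
The same bound holds with $\psi$ replaced by $\mathbf 1_I-|I|$ for any arc $I$.

\begin{proof}[Proof of Corollary~\ref{cor:PS}]
Let $\delta_1=\min(\delta(2),\frac12)$, with $\delta(2)$ as in
Theorem~\ref{thm:smooth}, and put $\tau_0=(1-\delta_1/2)^{-1}$. Then
$\gamma=1/\tau$ lies in $(\frac34,1)$. The number of $n$ with
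$\lfloor n^\tau\rfloor=m$ is
\[
  (m+1)^\gamma-m^\gamma+\psi\big(-(m+1)^\gamma\big)-\psi(-m^\gamma).
\]
Multiplying by $d(m^2+h)$ and summing over $m\le X^\tau$ gives our sum, up to an
error $O_\epsilon(X^\epsilon)$. By~\eqref{eq:hooley} and partial summation, the
terms $(m+1)^\gamma-m^\gamma$ contribute
\[
  \int_0^X(\tau c_h\log u+c_h+c_h')\,du+O(X^{\frac9{10}}),
\]
and the integral is the stated main term.

To the terms with $\psi$ we apply~\eqref{eq:ET} on each range $L<m\le2L$, with
$H=L^{\delta_1/2}$. For $\ell\le H$ the amplitude $T=\ell L^\gamma$ lies in
$[L^{1/2},L^2]$. Theorem~\ref{thm:smooth} therefore gives
$\sum d(m^2+h)e(\ell m^\gamma)\ll L^{1-\delta_1}$ on every subinterval. The
function $e(\ell(m+1)^\gamma-\ell m^\gamma)$ has total variation $O(\ell)$, so the
corresponding sum with $(m+1)^\gamma$ is $O(\ell L^{1-\delta_1})$. Hence each
range contributes $O(L^{1-\delta_1/2}\log L)$. The total is
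$O(X^{\tau/\tau_0}\log X)$, which is admissible as $\tau<\tau_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bohr}]
Some coefficient $\alpha_j$ with $j\ge1$ satisfies $\|q\alpha_j\|\gg q^{-C}$ for
all $q\ge1$ and a fixed $C\ge1$. Take $\epsilon=1/(4C)$. If $\ell,q\le X^\epsilon$,
then $\|q\ell\alpha_j\|\gg X^{-1/2}$. So the first alternative of
Theorem~\ref{thm:poly} holds for each of the polynomials $\ell P$ with
$\ell\le X^\epsilon$. Now apply~\eqref{eq:ET} with $H=X^\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $s=\sigma+it$ with $\frac{99}{100}\le\sigma<1$ and $|t|$ large, and put
$L=|t|^{20}$. Partial summation and~\eqref{eq:hooley} give
\[
  Z(s)=\sum_{n\le L}\frac{d(n^2+h)}{n^s}
  +O\Big(\frac{L^{1-\sigma}\log L}{|t|}+|t|L^{\frac9{10}-\sigma}\Big),
\]
and the error term is $O(1)$. Fix $A\ge21$ and suppose that
$1-\sigma<\delta(A)$. For $|t|^{1/A}\le X\le L$, apply Theorem~\ref{thm:smooth}
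with $\gamma=0$ and $T=-t/2\pi$. After partial summation, the terms with
$X<n\le\min(2X,L)$ contribute $O(X^{1-\sigma-\delta(A)})$, and these dyadic
contributions sum to $O(1)$. The terms with $n\le|t|^{1/A}$ contribute
$O(|t|^{(1-\sigma)/A}\log^2|t|)$. Thus $\mu(\sigma)\le(1-\sigma)/A$ for all
$\sigma$ close enough to $1$. As $A$ is arbitrary, the corollary follows.
\end{proof}

\end{document}
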